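\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Zd{{\Z}^d}
\def\Rd{{\R}^d}
\def\PP{{\mathbb P}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}

\title[Phaseless Sampling near the Nyquist Rate]{Phaseless Sampling near the Nyquist Rate and Its Stability in Dimensions Two and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magnitudes of samples do not determine every real-valued signal in a shift-invariant space, and their inversion is never uniformly stable. In this paper, we study an arbitrary signal after a small random perturbation. We prove that it is almost surely determined, up to a sign, by its phaseless samples on a periodic sampling set, provided that no nonconstant change of signs preserves the sampled space. Such sets exist at densities arbitrarily close to the Nyquist rate, in every dimension, for bandlimited signals, for the Gaussian generator, and for every compactly supported generator with linearly independent shifts and connected overlaps. In dimensions two and higher, an algorithm of linear complexity recovers the signal from adversarially perturbed magnitudes, with one global sign and with error proportional to the noise, outside a small fraction of the domain. Neither this fraction nor the admissible noise level depends on the size of the domain. Finally, we show that in dimension one no method is asymptotically better than guessing zero, however small the noise is.
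\end{abstract}

\section{Introduction}

Let $f$ be a real-valued signal on $\Rd$, and suppose that only the magnitudes $|f(y)|$ on a discrete set $X$ are recorded. In this paper, we ask how sparse $X$ can be, and how much noise can be tolerated, if $f$ is to be recovered up to one global sign.

The signals belong to a shift-invariant space
\begin{equation}\label{vphi}
V(\phi):=\Big\{\sum_{k\in\Zd}c(k)\phi(\cdot-k):\ c\ \text{is real and of polynomial growth}\Big\}
\end{equation}
with a continuous and rapidly decaying generator $\phi$, or to a space of bandlimited functions. A signal in $V(\phi)$ has one coefficient per unit volume, so its Nyquist rate is one.

Most results on the sampling rate concern all signals at once. On the line, any rate above twice the Nyquist rate suffices for bandlimited signals \cite{T11} and for the Gaussian generator \cite{G20}. For compactly supported generators one must exclude the separable signals, that is, the sums of two nonzero signals with disjoint supports \cite{CCSW}. The rate two appears for such generators as well \cite{Sun,LS}. Cheng, Jiang and Sun \cite{CJS} treated compactly supported generators on $\Rd$. They recover all nonseparable signals at a density of at most $m(m+1)/2$, where $m$ shifts of $\phi$ meet the unit cube. For almost all signals, much smaller sets are known to suffice in finite dimensions. This was shown by Fickus, Mixon, Nelson and Wang \cite{FMNW} for frames, and by W.~Sun \cite{Sun} for splines on a bounded interval.

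Stability is the harder issue, since phase retrieval in infinite dimensions is never uniformly stable \cite{CCD}. Theorem 4.1 of \cite{CJS} assumes that the samples determine every signal locally, and that the noise is much smaller than every nonzero coefficient of $f$. The latter fails at every positive noise level for a signal with, say, independent uniformly distributed coefficients. Later work allows a separate sign or phase on each island of the signal \cite{ADGY,CS}, or bounds the error through a Cheeger constant of its energy distribution \cite{GR,CDDL,FG}. Such constants degenerate when the energy is spread evenly over a growing cube.

We show that, once the signal contains a little randomness, the factor two is not needed, and that for $d\ge2$ the loss of stability is confined to a small part of the domain. To our knowledge, neither fact was known for these infinite-dimensional spaces. The main difficulty is that there are uncountably many sign patterns to exclude. Near the Nyquist rate there is also no local uniqueness for all signals to start from. We overcome both problems by counting sign patterns according to the size of their boundaries, as in the contour argument of Peierls \cite{P}, and by extracting a small-ball estimate from every separated piece of boundary.

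\smallskip

The paper is organized as follows. In Section \ref{unique.sec}, we introduce irreducible sampling sets and show that they determine almost every signal, see Theorem \ref{unique.thm}.

In Section \ref{density.sec}, we construct irreducible sets with density arbitrarily close to the Nyquist rate, see Theorems \ref{compact.thm}, \ref{gauss.thm} and \ref{pw.thm}. No form of local linear independence or local complement property is assumed.

Section \ref{stable.sec} contains our main results. Theorem \ref{stable.thm} gives stable recovery for $d\ge2$ under bounded adversarial noise. Theorem \ref{outlier.thm} covers Gaussian signals, Gaussian noise and random outliers. Theorem \ref{line.thm} shows that stable recovery is impossible for $d=1$. The same threshold in the dimension is known for the synchronization of signs on a grid, where independent noisy relative signs are given as data, see Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{AMMSS}. Here the relative signs have to be extracted from magnitudes.

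The algorithm is described in Section \ref{algorithm.sec}. All proofs are in Section \ref{proof.sec}, except for a standard fact about cuts in a grid, which is proved in Appendix \ref{cut.app}.

Notation: For $x\in\Rd$, $|x|$ is the maximum norm. Functions and sequences of polynomial growth are called tempered. A kernel $H$ is \emph{localized} if $|H(x,y)|\le C_m(1+|x-y|)^{-m}$ for every $m$. A generator $\phi$ is always real-valued and continuous, with $\phi(x-y)$ localized. We use $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$.

\section{Phase retrievability, sign symmetries and irreducibility}\label{unique.sec}

Let $V\supset V(\phi)$ be a linear space of real-valued, continuous, tempered functions. A set is \emph{periodic} if it has the form $X=\Gamma+p\Zd$, where $p$ is a positive integer and $\Gamma\subset[0,p)^d$ is finite and nonempty. Its density is $\#\Gamma/p^d$. We first require that signed samples can be inverted.

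\begin{definition}
A periodic set $X$ is a \emph{localized sampling set} for $V$ if there is a localized kernel $\Psi$ on $\Rd\times X$, invariant under simultaneous shifts by $p\Zd$, such that the operator $\Psi u=\sum_{y\in X}\Psi(\cdot,y)u(y)$ has two properties:
\begin{itemize}
\item[(S1)] $\Psi(f|_X)=f$ for all $f\in V$;
\item[(S2)] $\Psi u\in V$ whenever $u$ is tempered and $\Psi u=u$ on $X$.
\end{itemize}
\end{definition}

Put $Tu=u-(\Psi u)|_X$. Then $T$ has a localized kernel, and for tempered $u$,
\begin{equation}\label{check}
u\in V|_X\quad\text{if and only if}\quad Tu=0.
\end{equation}
For the spaces \eqref{vphi}, ordinary stable sampling is all that is needed.

\begin{proposition}\label{sampling.pr}
Let $X$ be periodic. Suppose that no nonzero bounded sequence $c$ satisfies $\sum_kc(k)\phi(y-k)=0$ for all $y\in X$. Then $X$ is a localized sampling set for $V(\phi)$, and its density is at least one. If its density equals one, then $V(\phi)|_X$ contains every tempered sequence.
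\end{proposition}

There is one evident obstruction to recovering the signs.

\begin{definition}
A \emph{sign pattern} is an element $t\in\{-1,1\}^X$. It is a \emph{sign symmetry} if $t\,\phi(\cdot-k)|_X\in V|_X$ for every $k\in\Zd$. A localized sampling set is \emph{irreducible} if its only sign symmetries are the two constants.
\end{definition}

Our signals have the form
\begin{equation}\label{model}
f=f_0+\sum_{k\in\Zd}c(k)\phi(\cdot-k).
\end{equation}
Here $f_0\in V$ is arbitrary, and the $c(k)$ are independent random variables with $\sup_k\E|c(k)|<\infty$ and with probability densities bounded by $1/\tau$. We also allow $f_0$ to be random and independent of $c$. By the Borel--Cantelli lemma, $f\in V$ almost surely. The choice $f_0=0$ gives signals with random coefficients. Taking $c(k)$ uniform on $[-\tau,\tau]$ gives a small perturbation of a prescribed signal, in the spirit of smoothed analysis \cite{ST}.

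We say that $f$ is \emph{determined} by its phaseless samples on $X$ if $\pm f$ are the only $g\in V$ with $|g|=|f|$ on $X$. In the following theorem, we show that sign symmetries are the only obstruction.

\begin{theorem}\label{unique.thm}
Let $d\ge1$, let $X$ be a localized sampling set for $V$, and let $f$ be as in \eqref{model}.
\begin{itemize}
\item[(i)] If $X$ is irreducible, then $f$ is almost surely determined by its phaseless samples on $X$.
\item[(ii)] Suppose that $V=V(\phi)$ and that at each point of $X$ some shift of $\phi$ is nonzero. If $X$ is not irreducible, then $f$ is almost surely not determined.
\end{itemize}
\end{theorem}

The finite-dimensional form of this criterion is in \cite{FMNW} and \cite[Section 2]{Sun}. There, one removes a proper subspace for each of finitely many sign patterns. That argument gives nothing for uncountably many patterns.

\section{Phaseless sampling near the Nyquist rate}\label{density.sec}

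In this section, we exhibit irreducible sets of nearly minimal density. A compactly supported generator has \emph{global linear independence} if $\sum_kc(k)\phi(\cdot-k)=0$ forces $c=0$, with no growth restriction on $c$. Following \cite{CJS}, put
$$\Lambda_\phi=\{k\in\Zd:\ \phi(x)\phi(x-k)\ne0\text{ for some }x\in\Rd\}.$$

\begin{theorem}\label{compact.thm}
Let $\phi$ be compactly supported with global linear independence, let $V=V(\phi)$, and let $f$ be as in \eqref{model}.
\begin{itemize}
\item[(i)] If $\Lambda_\phi$ generates the group $\Zd$, then for every $\theta>0$ there is an irreducible localized sampling set of density less than $1+\theta$.
\item[(ii)] If $\Lambda_\phi$ does not generate $\Zd$, then almost surely $f$ is not determined even by $|f|$ on all of $\Rd$.
\item[(iii)] If $X$ is periodic with density at most one, then almost surely $f$ is not determined by its phaseless samples on $X$.
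\end{itemize}
\end{theorem}

So whenever recovery is possible at all, the critical density of periodic sets is exactly one, whatever the dimension and the size of the support. For comparison, the sets in \cite{CJS} that recover all nonseparable tensor-product cubic splines have density $7^d$. The set in (i) consists of one shifted lattice together with denser samples along widely spaced walls.

For analytic generators, one additional point per period can be enough.

\begin{theorem}\label{gauss.thm}
Let $\phi(x)=\exp(-\lambda\sum_ix_i^2)$ with $\lambda>0$, and let $p\ge1$. For almost every $x_*\in\Rd$, the set $\Zd\cup(x_*+p\Zd)$, of density $1+p^{-d}$, is an irreducible localized sampling set for $V(\phi)$.
\end{theorem}

For bandlimited signals, the lattice itself is enough. Let $\Omega\subset\Rd$ be a compact convex set with nonempty interior and $\Omega=-\Omega$. Let $PW_\Omega$ be the space of real-valued, continuous, tempered functions whose Fourier transforms are supported in $\Omega$.

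\begin{theorem}\label{pw.thm}
Suppose that the sets $\Omega+k$, $k\in\Zd$, are pairwise disjoint. Let $\phi\in PW_\Omega$ be a Schwartz function such that $\hat\phi$ has no zero in the interior of $\Omega$. Then $\Zd$ is an irreducible localized sampling set for $V=PW_\Omega$.
\end{theorem}

\begin{example}\label{field.ex}
Let $f$ be a centered stationary Gaussian field whose spectral density $S$ is supported in $\Omega$ and lies between two positive constants there. Scale $\phi$ so that $|\hat\phi|^2\le S$. If the $c(k)$ are independent standard Gaussians, then $\sum_kc(k)\phi(\cdot-k)$ is stationary with spectral density $|\hat\phi|^2$, because the translates of $\Omega$ are disjoint. Hence $f$ has the form \eqref{model}, with an independent Gaussian $f_0$ of spectral density $S-|\hat\phi|^2$. So $f$ is almost surely determined by $|f|$ on $\Zd$.

For $\Omega=[-\sigma/2,\sigma/2]^d$ this holds for every $\sigma<1$. Recovery of all signals fails as soon as $\sigma>1/2$. Indeed, if $h$ has small enough spectrum, then the signals $h(x)(\cos(\pi x_1/2)\pm\sin(\pi x_1/2))$ lie in $PW_\Omega$ and have equal magnitudes on $\Zd$. Thus the oversampling factor $2^d$ needed in the worst case drops to any number greater than one.
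\end{example}

\section{Stability and its dependence on the dimension}\label{stable.sec}

Suppose now that the available data are
\begin{equation}\label{data}
z(y)=|f(y)|+\nu(y),\qquad y\in X,
\end{equation}
and that we wish to recover $f$ on a cube $[0,N]^d$, $N\ge1$. Put
$$A=1+\sup_{x\in\Rd}\sum_{y\in X}|\Psi(x,y)|.$$
Linear reconstruction from \emph{signed} samples amplifies bounded noise by at most $A-1$.

In the next two theorems, $d\ge2$, $X$ is an irreducible localized sampling set for $V$, $f$ is as in \eqref{model}, and $0<\eta\le\tau\le M$. The exponent $\kappa>0$ depends only on $V,\phi,X$ and $\Psi$. The number $\alpha>0$ is arbitrary, and $C$ depends on $\alpha$ as well. In particular, no constant depends on $N$, on $f_0$, or on the laws of the $c(k)$.

\begin{theorem}\label{stable.thm}
Assume that $\sup_X|f|\le M$ almost surely. There is a random variable $\rho$, depending on $f$ but not on the noise, with
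\begin{equation}\label{fraction}
\E\rho\le C\,(M/\eta)^{\alpha}(\eta/\tau)^{\kappa},
\end{equation}
for which the following holds. For every noise with $\sup_X|\nu|\le\eta$, Algorithm I of Section \ref{algorithm.sec} returns a set $U\subset[0,N]^d$ of volume at least $(1-\rho)N^d$ and a function $\tilde f$ on $U$ such that
\begin{equation}\label{error}
\min_{\delta\in\{-1,1\}}\ \sup_{x\in U}|\tilde f(x)-\delta f(x)|\le A\eta.
\end{equation}
For fixed $M/\eta$ and $\alpha$, the algorithm uses $O(N^d)$ operations and reads only samples within a bounded distance of the cube.
\end{theorem}

The noise may be chosen by an adversary who knows $f$, and the coefficients of $f$ may be arbitrarily close to zero. Randomness is used only to show that $U$ is large. The bound \eqref{error} on the returned set always holds.

If $M$ and $\tau$ are fixed and $\alpha<\kappa$, then the exceptional fraction \eqref{fraction} tends to zero as a power of $\eta$. If instead a given bounded signal is perturbed at scale $\tau$, then noise of size $\tau^{1+\gamma}$ leaves a vanishing exceptional fraction as $\tau\to0$, for every $\gamma>0$.

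The next theorem allows unbounded signals and gross errors.

\begin{theorem}\label{outlier.thm}
Assume that
\begin{equation}\label{moment}
\E\exp\Big(\frac1M\sum_{y\in X}w(y)|f(y)|\Big)\le\exp\Big(\sum_{y\in X}w(y)\Big)
\end{equation}
for all summable weights $0\le w\le1$. Assume also that, for some $q\ge 0$,
\begin{equation}\label{sparse}
\PP\big(|\nu(y)|>\eta\text{ for all }y\in F\big)\le q^{\#F}
\end{equation}
for all finite $F\subset X$. Let $\tilde f$ be the output of Algorithm II. Then there is a single random sign $\delta$ such that, for every $x\in[0,N]^d$,
$$\PP\big(|\tilde f(x)-\delta f(x)|>A\eta\big)\le C\,(M/\eta)^{\alpha}(\eta/\tau+q)^{\kappa}.$$
\end{theorem}

Condition \eqref{moment} holds for bounded signals. It also holds, with $M$ large enough, for the Gaussian fields of Example \ref{field.ex}. This follows from Gaussian concentration, since their covariance operator on $\ell^2(\Zd)$ is bounded and $\sum w^2\le\sum w$. Condition \eqref{sparse} holds for independent Gaussian noise of standard deviation $\sigma<1$, with $\eta=\sigma\sqrt{2\log(1/\sigma)}$ and $q=\sigma$. It also allows each sample to be replaced by an arbitrary value, independently with probability $q$.

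Nothing of this kind is true on the line, even if the magnitude is observed everywhere.

\begin{theorem}\label{line.thm}
Let $d=1$ and $f=\sum_kc(k)\phi(\cdot-k)$. Suppose that the $c(k)$ are independent and share a symmetric law on $[-1,1]$ whose support contains $0$. For every $\eta>0$ there are a constant $C_\eta$ and data $z$ with $\sup_{\R}\big|z-|f|\big|\le\eta$ such that every estimate $\tilde f\in L^2[0,N]$ computed from $z$ satisfies
$$\E\min_{\delta\in\{-1,1\}}\|\tilde f-\delta f\|^2_{L^2[0,N]}\ \ge\ \E\|f\|^2_{L^2[0,N]}-C_\eta\log N,\qquad N\ge2.$$
\end{theorem}

\begin{example}
Consider tensor-product cubic splines with independent coefficients uniform on $[-1,1]$. For $d\ge2$, take a set from Theorem \ref{compact.thm} and put $\tilde f=0$ outside $U$. By Theorem \ref{stable.thm}, the relative mean square error is $O(\eta^{\kappa'})$ for some $\kappa'>0$, uniformly in $N$. For $d=1$ and any fixed $\eta>0$, the best possible relative error tends to one as $N\to\infty$.
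\end{example}

\section{Reconstruction algorithm}\label{algorithm.sec}

In this section, and in Sections \ref{key.sec}, \ref{uniqueproof.sec} and \ref{stableproof.sec}, we rescale $\Rd$ by the period. Thus $X=\Gamma+\Zd$ with $\Gamma\subset[0,1)^d$, and the rescaled shifts $\phi_k$ of the generator are indexed by their centers $k\in K:=p^{-1}\Zd$. This changes only constants.

Let
\begin{equation}\label{radius}
r=\lceil C_1(M/\eta)^\alpha\rceil,\qquad R=2r^2,\qquad n=\lceil N/R\rceil,
\end{equation}
where $C_1$ is a large constant fixed in Section \ref{stableproof.sec}. We call the points $b$ of the grid $\{0,\dots,n-1\}^d$ \emph{blocks}, and we join nearest neighbors by edges. Each block has four concentric cubes
$$Q_b^j=Rb+[-jR,(j+1)R)^d,\qquad j=0,1,2,3.$$
For each edge $bb'$, fix a point $y_{bb'}\in X\cap Q_b^1\cap Q_{b'}^1$. As in \cite{CJS}, we solve local problems, adjust their signs and sew the pieces together. The local step differs in that it may refuse to answer.

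\smallskip
\noindent\textbf{1. Local test.} Call $s\in\{-1,1\}^{X\cap Q_b^3}$ \emph{admissible} if
\begin{equation}\label{test}
\Big|\sum_{x\in X\cap Q_b^3}T(y,x)s(x)z(x)\Big|\le(A+1)\eta\quad\text{for all }y\in X\cap Q_b^2.
\end{equation}
Let $s_b$ be an admissible pattern, or an arbitrary pattern if none is admissible. \emph{Accept} $b$ if admissible patterns exist and all of them agree, up to a sign, on $X\cap Q_b^1$.

\smallskip
\noindent\textbf{2. Sign adjustment.} Signs $\delta_b\in\{-1,1\}$ \emph{violate} the edge $bb'$ if $\delta_bs_b(y_{bb'})\ne\delta_{b'}s_{b'}(y_{bb'})$.
\begin{itemize}
\item[I.] Keep a largest connected set of accepted blocks. Choose their signs so that no edge of a spanning tree is violated.
\item[II.] Keep all blocks. Choose signs that violate as few edges as possible.
\end{itemize}

\noindent\textbf{3. Sewing.} For every block $b$ that is kept, put
$$\tilde f(x)=\delta_b\sum_{y\in X\cap Q_b^1}\Psi(x,y)s_b(y)z(y),\qquad x\in Q_b^0.$$
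Let $U$ be the union of these cubes $Q_b^0$, intersected with $[0,N]^d$.

\smallskip
The two choices in Step 2 define Algorithms I and II. Neither uses $f_0$, $\tau$ or the laws of the coefficients. The cost of Algorithm I is proportional to the number of blocks.

\begin{remark}
The results are theoretical in two respects. The constants $\kappa$ and $C$ come from a compactness argument, and we do not estimate them. Also, Step 1 is an exhaustive search, whose cost per block is exponential in $R^d$ although independent of $N$. We make no claim about the complexity of Algorithm II.
\end{remark}

\section{Proofs}\label{proof.sec}

We begin with Proposition \ref{sampling.pr} and with the estimate on which Theorems \ref{unique.thm}, \ref{stable.thm} and \ref{outlier.thm} rest.

\subsection{Proof of Proposition \ref{sampling.pr}}
The matrix $\Phi=(\phi(y-k))_{y\in X,k\in\Zd}$ commutes with shifts by $p\Zd$. Its symbol is a smooth $\#\Gamma\times p^d$ matrix function on the torus. A null vector of the symbol at some frequency would give a nonzero bounded complex solution of $\Phi c=0$, and hence a real one. So the symbol has full column rank everywhere, and $\#\Gamma\ge p^d$.

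The left inverse $\Phi^\dagger=(\Phi^T\Phi)^{-1}\Phi^T$ also has a smooth symbol, so its kernel is localized. Then $\Psi(x,y)=\sum_k\phi(x-k)\Phi^\dagger(k,y)$ satisfies (S1) and (S2). If $\#\Gamma=p^d$, then $\Phi^\dagger$ is a two-sided inverse on tempered sequences. \qed

\subsection{The contour estimate}\label{key.sec}
Let $X$ be irreducible. We call the points $l\in\Zd$ \emph{cells}, and put $D_l=X\cap(l+[0,2)^d)$. A sign pattern is \emph{mixed} at $l$ if it is not constant on $D_l$. The sets $D_l$ of neighboring cells intersect, so every nonconstant pattern is mixed somewhere. Define
$$G_t(y,k)=T(t\phi_k)(y)=\sum_{x\in X}T(y,x)t(x)\phi_k(x).$$
These kernels are localized uniformly in $t$.

\begin{lemma}\label{witness.lem}
There are $a,r_0>0$ with the following property. Whenever $t$ is mixed at $l$, there are $y\in X$ and $k\in K$, both within distance $r_0$ of $l$, with $|G_t(y,k)|\ge2a$.
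\end{lemma}

\begin{proof}
By periodicity, we may take $l=0$. The patterns mixed at $0$ form a compact set in the product topology, and each map $t\mapsto G_t(y,k)$ is continuous. No such pattern is a sign symmetry, so \eqref{check} shows that the open sets $\{t:|G_t(y,k)|>1/j\}$ cover this compact set as $y$, $k$ and $j\ge1$ vary. Take a finite subcover.
\end{proof}

For each $t$ mixed at $l$, fix such a pair and denote it by $y(t,l)$, $k(t,l)$.

\begin{lemma}\label{ball.lem}
There is an integer $r_1$ with the following property. Let $l_1,\dots,l_J$ be cells at mutual distance at least $r_1$, and let $t_i$ be a fixed pattern mixed at $l_i$. Then, with $y_i=y(t_i,l_i)$ and any $\epsilon>0$,
$$\PP\big(|T(t_if)(y_i)|\le\epsilon\text{ for }1\le i\le J\big)\le\big(2\epsilon/(a\tau)\big)^J.$$
\end{lemma}

\begin{proof}
Put $k_i=k(t_i,l_i)$. By uniform localization, we can choose $r_1>2r_0$ so large that $\sum_{j\ne i}|G_{t_i}(y_i,k_j)|\le a$ for every $i$. By Gershgorin's theorem, the matrix $(G_{t_i}(y_i,k_j))_{i,j}$ has determinant at least $a^J$ in modulus.

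Condition on $f_0$ and on all coefficients other than $c(k_1),\dots,c(k_J)$. The vector $(T(t_if)(y_i))_i$ is then an affine function of these $J$ coefficients, with the above matrix as linear part. So the event confines them to a set of volume at most $(2\epsilon/a)^J$. Their joint density is at most $\tau^{-J}$.
\end{proof}

For a positive integer $r$, define the tail
$$\Theta_r(x)=\sum_{y\in X,\ |y-x|\ge r/2}|\Psi(x,y)|\,|f(y)|.$$
Call a cell $l$ \emph{$(r,\epsilon)$-ambiguous} if there is a pattern $t$, mixed at $l$, such that
\begin{equation}\label{ambiguous}
|T(tf)(y)|\le\epsilon\ \text{ and }\ \Theta_r(y)\le\epsilon\quad\text{for all }y\in X\text{ with }|y-l|\le r^2.
\end{equation}
The pattern $t$ may depend on $f$.

\begin{proposition}\label{key.pr}
There are $\kappa_0\in(0,1]$, $C_0$ and $r_*$ such that the following holds for all integers $r\ge r_*$ and all $\epsilon>0$. If $l_1,\dots,l_J$ are cells at mutual distance at least $3r^2$, then
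$$\PP\big(l_1,\dots,l_J\text{ are all }(r,\epsilon)\text{-ambiguous}\big)\le\big(C_0\,r^{4d+1}(\epsilon/\tau)^{\kappa_0}\big)^J.$$
\end{proposition}

\begin{proof}
Choose $r_*\ge\max(2r_0,r_1)$ so that $2^{r-1}>(3r^2)^d$ for $r\ge r_*$.

\emph{Step 1: choice of a scale.} Let $l$ be ambiguous, with pattern $t$. Let $B_j$ be the set of cells within distance $jr$ of $l$, and let $m_j$ be the number of cells in $B_j$ at which $t$ is mixed. Then $m_0=1$ and $m_{r-1}\le(3r^2)^d<2^{r-1}$. Hence
$$m_{j+1}\le2m_j\quad\text{for some }0\le j\le r-2.$$
Let $t^\circ$ equal $t$ on $\bigcup_{l'\in B_{j+1}}D_{l'}$ and equal $1$ elsewhere. If $|y-l|\le jr+r_0$, then $t^\circ(x)=t(x)$ whenever $|x-y|<r/2$. So \eqref{ambiguous} gives
\begin{equation}\label{truncated}
|T(t^\circ f)(y)|\le\epsilon+2\Theta_r(y)\le3\epsilon\quad\text{for }y\in X,\ |y-l|\le jr+r_0.
\end{equation}

\emph{Step 2: counting.} For $m\ge1$, let $\mathcal C_m(l)$ be the deterministic set of pairs $(j,t^\circ)$ with $0\le j\le r-2$ and the following properties. The pattern $t^\circ$ equals $1$ outside $\bigcup_{l'\in B_{j+1}}D_{l'}$, is mixed at $l$, is mixed at exactly $m$ cells of $B_j$, and is mixed at no more than $2m$ cells of $B_{j+1}$. By Step 1, if $l$ is ambiguous, then \eqref{truncated} holds for some pair in some $\mathcal C_m(l)$.

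Given $j$, the pattern $t^\circ$ is determined by the list of its mixed cells in $B_{j+1}$ and its values on the corresponding sets $D_{l'}$. Indeed, on an unmixed cell it is constant, and the constant is passed on from any neighbor where $t^\circ$ is already known. Therefore
$$\#\mathcal C_m(l)\le r\big(2^{\#D_0}(3r^2)^d\big)^{2m}.$$

\emph{Step 3: the union bound.} Put $\kappa_0=(2r_1+1)^{-d}$ and
$$\omega=\big(2^{\#D_0}(3r^2)^d\big)^2\big(6\epsilon/(a\tau)\big)^{\kappa_0}.$$
We prove the bound $(2r\omega)^J$. It is trivial if $\omega>1/2$, so assume $\omega\le1/2$. In particular $6\epsilon\le a\tau$.

For each $i$, fix $m^{(i)}\ge1$ and a pair in $\mathcal C_{m^{(i)}}(l_i)$. Among its $m^{(i)}$ mixed cells in $B_j$, choose at least $\kappa_0m^{(i)}$ at mutual distance at least $r_1$. Cells chosen for different $i$ are at least $r^2\ge r_1$ apart. So Lemma \ref{ball.lem} applies to all the chosen cells at once. It shows that the $J$ conditions \eqref{truncated} hold simultaneously with probability at most $\prod_i(6\epsilon/(a\tau))^{\kappa_0m^{(i)}}$. Summing over all choices gives at most
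$$\Big(\sum_{m\ge1}r\omega^m\Big)^J\le(2r\omega)^J.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{unique.thm}}\label{uniqueproof.sec}
(i) Put $\epsilon_r=r^{-(4d+2)/\kappa_0}$. By Proposition \ref{key.pr}, a fixed cell is $(r,\epsilon_r)$-ambiguous with probability $O(1/r)$. Hence, almost surely, no cell is $(r,\epsilon_r)$-ambiguous for all large $r$.

Suppose that $g\in V$ satisfies $|g|=|f|$ on $X$ and $g\ne\pm f$. Write $g=tf$ on $X$. By (S1), $t$ is not constant, so it is mixed at some cell $l$. By \eqref{check}, $T(tf)=0$. Since $f$ is tempered and $\Psi$ is localized, $\sup_{|y-l|\le r^2}\Theta_r(y)$ decays faster than any power of $r$. So $l$ is $(r,\epsilon_r)$-ambiguous for all large $r$, an event of probability zero.

(ii) Let $t$ be a nonconstant sign symmetry. Then $G_t=0$, and so
\begin{equation}\label{symmetry}
t\,h|_X\in V|_X\quad\text{for every }h\in V(\phi)
\end{equation}
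by \eqref{check}. Each $f(y)$, $y\in X$, has a probability density, so almost surely $f$ has no zero on $X$. The signal with samples $tf$ then differs from $\pm f$. \qed

\subsection{Proof of Theorem \ref{compact.thm}}
(i) For $x\in[0,1)^d$, put $a_x(j)=\phi(x+j)$, $j\in\Zd$. A signal with coefficient sequence $c$ has the value $(a_x*c)(l)$ at $x+l$. Choose an integer $h\ge1$ such that every $a_x$ is supported in $\{|j|\le h\}$.

Choose a finite set $\Gamma_1\subset[0,1)^d$ such that the sequences $a_\gamma$, $\gamma\in\Gamma_1$, are nonzero and span all the $a_x$, and such that every element of $\Lambda_\phi$ lies in $\supp a_\gamma-\supp a_\gamma$ for some $\gamma\in\Gamma_1$. Since $\Lambda_\phi\ne\{0\}$, some $a:=a_{\gamma_0}$ with $\gamma_0\in\Gamma_1$ has at least two nonzero entries.

The set $\Lambda_\phi$ is symmetric and generates $\Zd$. So there is $m$ such that each signed unit vector is a sum of at most $m$ of its elements. Put $w=2hm+3h$. For a large integer $p$, define the wall
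$$W=\{l\in\Zd:\ \operatorname{dist}(l_i,p\Z)\le w\text{ for some }i\}$$
and the sampling set
$$X=(\gamma_0+\Zd)\cup(\Gamma_1+W).$$
Its density is at most $1+\#\Gamma_1\,d(2w+1)/p$, which is less than $1+\theta$ for large $p$. The complement of $W$ is a union of finite cubes, which we call rooms.

\emph{Step 1: finitely many nonzero samples force finitely many nonzero coefficients.} Let $c$ be any sequence, and put $u_\gamma=a_\gamma*c$. Then
\begin{equation}\label{commute}
a*u_\gamma=a_\gamma*u_{\gamma_0}.
\end{equation}
Suppose that all samples at points $\gamma+l\in X$ with $l$ within distance $2h$ of a given room vanish. Let $v$ be $u_\gamma$ on this room and zero elsewhere. Then $v=u_\gamma$ and $u_{\gamma_0}=0$ on the $2h$-neighborhood of the room. So $a*v=0$ on the $h$-neighborhood by \eqref{commute}, and trivially elsewhere. Laurent polynomials have no zero divisors, and hence $v=0$.

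The Laurent polynomials $\sum_ja_\gamma(j)\zeta^{-j}$, $\gamma\in\Gamma_1$, have no common zero $\zeta\in(\mathbb C\setminus\{0\})^d$. Otherwise the real and imaginary parts of $(\zeta^k)_k$ would contradict global linear independence. As in the construction of dual functions in \cite{BR}, the Nullstellensatz gives finitely supported sequences $b_\gamma$ with
$$c=\sum_{\gamma\in\Gamma_1}b_\gamma*u_\gamma\quad\text{for every }c.$$
If all samples on $X$ vanish, then every $u_\gamma$ vanishes, and so $c=0$. Thus $X$ is a localized sampling set by Proposition \ref{sampling.pr}. If only finitely many samples are nonzero, then every $u_\gamma$ is finitely supported, and so is $c$.

\emph{Step 2: a sign symmetry acts by a sign on each shift.} Let $t$ be a sign symmetry, fix $k\in\Zd$, and let $c$ be the coefficient sequence of the signal with samples $t\,\phi(\cdot-k)|_X$. By Step 1, $c$ is finitely supported. The samples on $\gamma_0+\Zd$ show that $\supp(a*c)=\supp a+k$. Newton polytopes add under convolution, so
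$$\conv\supp a+\conv\supp c=\conv\supp a+k.$$
This forces $\supp c=\{k\}$. Hence there is a sign $\sigma_k$ with
\begin{equation}\label{color}
t(y)=\sigma_k\quad\text{for all }y\in X\text{ with }\phi(y-k)\ne0.
\end{equation}

\emph{Step 3: all these signs agree.} Let $\lambda_0$ be a nonzero element of $\supp a-\supp a$. Applying \eqref{color} on $\gamma_0+\Zd$ gives $\sigma_{k+\lambda_0}=\sigma_k$ for all $k$. Choose $i$ such that the $i$th coordinate of $\lambda_0$ is nonzero.

Applying \eqref{color} on $\Gamma_1+W$ gives $\sigma_{k+\lambda}=\sigma_k$ for all $\lambda\in\Lambda_\phi$, provided that $|k_i|\le w-h$. Every $\lambda\in\Lambda_\phi$ has $|\lambda|\le2h$. So, by the choice of $w$, we may chain $m$ such steps starting from any point of the slab $\{|k_i|\le2h\}$. It follows that $\sigma$ is constant on this slab. Every progression $k+\Z\lambda_0$ meets the slab, so $\sigma$ is constant on $\Zd$. At each point of $X$ some shift of $\phi$ is nonzero, and hence $t$ is constant by \eqref{color}.

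(ii) Let $H\ne\Zd$ be the subgroup generated by $\Lambda_\phi$. Split $f=f_1+f_2$ according to whether the index of a coefficient lies in $H$. Then $f_1f_2=0$, and almost surely both parts are nonzero. So $f_1-f_2\ne\pm f$ has the same magnitude as $f$.

(iii) If a nonzero signal vanishes on $X$, we may add any multiple of it to $f$. Otherwise, Proposition \ref{sampling.pr} shows that $X$ is a localized sampling set and that $V|_X$ contains every tempered sequence. Then every pattern is a sign symmetry, and Theorem \ref{unique.thm}(ii) applies. \qed

\subsection{Proof of Theorem \ref{gauss.thm}}
The function $\sum_k\phi(k)e^{-2\pi ik\cdot\xi}$ is smooth, and it is positive by Poisson summation. So $\Zd$ and every larger periodic set satisfy the hypothesis of Proposition \ref{sampling.pr}. Moreover, there is $L\in V(\phi)$ with $L(0)=1$ and $L=0$ on $\Zd\setminus\{0\}$. This function is real-analytic. So for almost every $x_*$ it has no zero on $x_*+\Zd$.

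Fix such an $x_*$, and let $t$ be a sign symmetry of $X=\Zd\cup(x_*+p\Zd)$. By \eqref{symmetry}, for each $k$ some signal has the samples $t\,L(\cdot-k)|_X$. This signal agrees with $t(k)L(\cdot-k)$ on $\Zd$, and hence everywhere. Therefore $t(y)=t(k)$ for all $y\in x_*+p\Zd$ and all $k\in\Zd$, so $t$ is constant. \qed

\subsection{Proof of Theorem \ref{pw.thm}}
Choose a smooth even function $0\le\hat\psi\le1$ that equals one exactly on $\Omega$, and is supported in a neighborhood of $\Omega$ whose integer translates are disjoint. Put $\Psi(x,y)=\psi(x-y)$.

All derivatives of $1-\hat\psi$ vanish on $\Omega$, so $\hat\psi\hat f=\hat f$ for $f\in PW_\Omega$. Poisson summation then gives (S1). If $u$ is tempered and $\Psi u=u$ on $\Zd$, then the periodic distribution $\hat u$ is annihilated by $1-\sum_k\hat\psi(\cdot+k)$. So it is supported in $\Omega+\Zd$, and $\hat\psi\hat u$ is supported in $\Omega$. This is (S2).

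Let $t$ be a sign symmetry, and fix $\xi\notin\Omega+\Zd$. The Fourier series of $t\,\phi(\cdot-k)$ vanishes at $\xi$, so
$$\sum_{y\in\Zd}t(y)\phi(y-k)e^{-2\pi i(y-k)\cdot\xi}=0\quad\text{for all }k\in\Zd.$$
The left side is the convolution of $t$ with a rapidly decaying sequence whose Fourier series is $\zeta\mapsto\sum_j\hat\phi(\xi-\zeta+j)$. This series is nonzero when $\xi-\zeta\in\operatorname{int}\Omega$, so $\hat t$ vanishes on $\xi-\operatorname{int}\Omega$.

Since $\xi$ was arbitrary, every $\zeta\in\supp\hat t$ satisfies $\zeta+\operatorname{int}\Omega\subset\Omega+\Zd$. By connectedness, $\zeta+\Omega\subset\Omega+j$ for a single $j\in\Zd$, and so $\zeta=j$. Thus $\hat t$ is supported in $\Zd$. This makes $t$ a polynomial, and since $t$ is bounded it is constant. \qed

\subsection{Proof of Theorems \ref{stable.thm} and \ref{outlier.thm}}\label{stableproof.sec}
Below, $E$ is any finite set of blocks.

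\emph{Step 1: tails.} Put $w_b(y)=(1+|y-Rb|/R)^{-d-1}$. There is a constant $C_2$ such that $\sum_bw_b(y)\le C_2$ and $\sum_{y\in X}w_b(y)\le C_2R^d$. Let
$$Y_b=\sum_{y\in X}w_b(y)|f(y)|,\qquad \lambda=C_2M(R^d+M/\eta),$$
and call $b$ \emph{heavy} if $Y_b>\lambda$.

For $x\in Q_b^2$ we have $1+|y-Rb|/R\le4(1+|x-y|)$. So localization gives $\Theta_r(x)\le Cr^{-2d-2/\alpha}Y_b$. If $b$ is not heavy, this is at most $CC_1^{-2/\alpha}\eta$ by \eqref{radius}. We fix $C_1\ge r_*$ so large that
\begin{equation}\label{tail}
\Theta_r\le\eta\ \text{ on }Q_b^2\quad\text{whenever }b\text{ is not heavy}.
\end{equation}
In Theorem \ref{stable.thm}, no block is heavy. In Theorem \ref{outlier.thm}, Markov's inequality and \eqref{moment}, with $w=C_2^{-1}\sum_{b\in E}w_b$, give
\begin{equation}\label{heavy}
\PP(\text{all }b\in E\text{ are heavy})\le e^{-(M/\eta)\#E}\le(\eta/\tau)^{\#E}.
\end{equation}

\emph{Step 2: outliers.} Call $b$ \emph{corrupted} if $|\nu(y)|>\eta$ for some $y\in X\cap Q_b^3$. In Theorem \ref{stable.thm}, no block is corrupted. In general, at least $7^{-d}\#E$ blocks of $E$ are congruent modulo $7$, and their cubes $Q_b^3$ are disjoint. So \eqref{sparse} gives
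\begin{equation}\label{corrupted}
\PP(\text{all }b\in E\text{ are corrupted})\le(Cr^{2d}q)^{7^{-d}\#E}.
\end{equation}

\emph{Step 3: ambiguity.} Put $\epsilon=2(A+1)\eta$. Call $b$ \emph{ambiguous} if $Q_b^1$ contains an $(r,\epsilon)$-ambiguous cell. This does not involve the noise. Distinct blocks that are congruent modulo $5$ have cubes $Q_b^1$ at distance at least $2R\ge3r^2$. Summing Proposition \ref{key.pr} over the choices of one cell in each such cube gives
\begin{equation}\label{ambblock}
\PP(\text{all }b\in E\text{ are ambiguous})\le\big(Cr^{6d+1}(\eta/\tau)^{\kappa_0}\big)^{5^{-d}\#E}.
\end{equation}

Call a block \emph{bad} if it is heavy, corrupted or ambiguous, and \emph{good} otherwise. If all blocks of $E$ are bad, then at least a third of them are bad for the same reason. So \eqref{heavy}--\eqref{ambblock} give
\begin{equation}\label{bad}
\PP(\text{all }b\in E\text{ are bad})\le\beta^{\#E},\qquad
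\beta=C(M/\eta)^\alpha(\eta/\tau+q)^{\kappa_1},
\end{equation}
with $\kappa_1=\kappa_07^{-d}/3$. In Theorem \ref{stable.thm} we take $q=0$.

\emph{Step 4: the local test.} Let $s_*$ be the sign of $f$ on $X$, with the value $1$ at zeros. Suppose that $b$ is neither heavy nor corrupted. The absolute row sums of $T$ are at most $A$. Since $s_*z=f+s_*\nu$ and $T(f|_X)=0$, \eqref{tail} shows that $s_*$ is admissible.

Let $s$ be any admissible pattern, and extend $t=ss_*$ by $1$ outside $Q_b^3$. Since $sz=tf+s\nu$ on $X\cap Q_b^3$, \eqref{test} and \eqref{tail} give
$$|T(tf)(y)|\le(A+1)\eta+A\eta+\eta=\epsilon,\qquad y\in X\cap Q_b^2.$$
If $t$ is not constant on $X\cap Q_b^1$, then it is mixed at a cell in $Q_b^1$, and this cell satisfies \eqref{ambiguous}. So every good block is accepted.

Moreover, if $b$ is accepted and is neither heavy nor corrupted, then
\begin{equation}\label{local}
s_b=\sigma_bs_*\ \text{ on }X\cap Q_b^1\quad\text{for some sign }\sigma_b.
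\end{equation}
If such a block is kept, then (S1) and \eqref{tail} give
\begin{equation}\label{localerror}
|\tilde f(x)-\delta_b\sigma_bf(x)|\le(A-1)\eta+\Theta_r(x)\le A\eta,\qquad x\in Q_b^0.
\end{equation}

\emph{Step 5: Algorithm I.} Under the hypotheses of Theorem \ref{stable.thm}, every accepted block satisfies \eqref{local}. Hence $\delta_b\sigma_b$ is constant along the spanning tree, and \eqref{error} follows from \eqref{localerror}.

Let $Z$ be the number of blocks that are not joined to the block $0$ by a path of good blocks. Here good means not ambiguous, so $Z$ does not depend on the noise. Good blocks are accepted, so at most $Z$ blocks are discarded. If $b\ne0$ is counted by $Z$, then the edges with a bad endpoint contain a minimal cut between $0$ and $b$. By \eqref{bad} and Lemma \ref{cut.lem}, $\E Z\le Cn^d\beta^{1/(4d)}$.

Each cube $Q_b^0$ meets $[0,N]^d$ in volume at most $\min(R,N)^d\le(2N/n)^d$. So $\rho=2^dZ/n^d$ has the required properties, with $\kappa=\kappa_1/(4d)$.

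\emph{Step 6: Algorithm II.} Define $\sigma_b$ by \eqref{local} for good blocks, and put $\sigma_b=1$ for bad blocks. Let $\mu_b=\delta_b\sigma_b$ and $\delta=\mu_0$. By \eqref{localerror}, the error on $Q_b^0$ is at most $A\eta$ if $b$ is good and $\mu_b=\mu_0$.

Suppose that $\mu_b\ne\mu_0$. Then the edges across which $\mu$ changes contain a minimal cut $\Pi$ between $0$ and $b$. Reversing the signs $\delta_{b'}$ on one side of $\Pi$ changes the status of exactly the edges of $\Pi$. By optimality, at most half of these edges are violated. But an edge of $\Pi$ with two good endpoints is violated, by \eqref{local}. So at least half of the edges of $\Pi$ have a bad endpoint. (This is the usual argument for minimum-weight decoding, see \cite{DKLP}.) By \eqref{bad} and Lemma \ref{cut.lem}, the error on $Q_b^0$ exceeds $A\eta$ with probability at most $C\beta^{1/(4d)}$. \qed

\subsection{Proof of Theorem \ref{line.thm}}
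Put $S=\sup_x\sum_k|\phi(x-k)|$. Choose an integer $h\ge1$ with $\sum_{|k-x|\ge h}|\phi(x-k)|\le\eta/2$ for all $x$, and choose $\epsilon>0$ with $\epsilon S\le\eta/2$. Call $j\in3h\Z$ a \emph{break} if $|c(k)|\le\epsilon$ for all $|k-j|\le h$. These events are independent and have the same positive probability. So almost surely the breaks divide $\R$ into bounded half-open intervals $I_i$. Define
$$f_i=\sum_{k\in I_i\cap\Z}c(k)\phi(\cdot-k),\qquad z=|f_i|\ \text{ on }I_i.$$
If $x\in I_i$ and $k\notin I_i$, then either $|k-x|\ge h$, or $k$ is within distance $h$ of a break. Hence $|f-f_i|\le\eta$ on $I_i$, and $z$ is within $\eta$ of $|f|$.

Multiply the coefficients in each $I_i$ by an independent uniform sign $\sigma_i$. This preserves the law of $f$ and leaves $z$, and hence $\tilde f$, unchanged. So we may replace $f$ by $f^\sigma=\sum_i\sigma_if_i$.

Take norms and inner products on $[0,N]$, and put $B=S\sup_i\|f_i\|_1$. Since $\sum_i|f_i|\le S$, the Cauchy--Schwarz inequality gives
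$$\big(\E_\sigma|\langle\tilde f,f^\sigma\rangle|\big)^2\le\sum_i\langle\tilde f,f_i\rangle^2\le\sum_i\|f_i\|_1\int_0^N|f_i|\tilde f^2\le B\|\tilde f\|_2^2.$$
Therefore
$$\E_\sigma\min_\delta\|\tilde f-\delta f^\sigma\|_2^2\ge\E_\sigma\|f^\sigma\|_2^2+\|\tilde f\|_2^2-2\sqrt B\,\|\tilde f\|_2\ge\E_\sigma\|f^\sigma\|_2^2-B.$$
By the decay of $\phi$, $\|f_i\|_1\le C+C\,\#(I_i\cap[-N,2N]\cap\Z)$. The longest stretch of $[-N,2N]$ without a break has expected length $O(\log N)$. So $\E B\le C_\eta\log N$, which completes the proof. \qed

\appendix
\section{Cuts in a grid}\label{cut.app}

A \emph{minimal cut} between two vertices is a set of edges that meets every path between them and is minimal under inclusion. It is the set of edges leaving the component of the first vertex that remains after its removal. The following lemma is a standard Peierls estimate, and it is the only place where $d\ge2$ is used. The first part of the proof is due to Tim\'ar \cite{Ti}.

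\begin{lemma}\label{cut.lem}
Let $d\ge2$. Suppose that some vertices of the grid $\{0,\dots,n-1\}^d$ are declared bad at random, and that every set $E$ of vertices is entirely bad with probability at most $\beta^{\#E}$. Let $u\ne v$ be vertices. Then, with probability at least $1-C_d\beta^{1/(4d)}$, there is no minimal cut between $u$ and $v$ in which at least half of the edges have a bad endpoint.
\end{lemma}

\begin{proof}
Call two edges adjacent if they lie in a common unit square. We first show that a minimal cut $\Pi$ is connected under this adjacency. Otherwise $\Pi$ splits into nonempty sets $\Pi_1$ and $\Pi_2$ such that no square meets both. By minimality, there are paths $P_1$ and $P_2$ from $u$ to $v$ that avoid $\Pi_2$ and $\Pi_1$, respectively. Modulo two, $P_1+P_2$ is a sum of unit squares. Write this sum as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ collects the squares that meet $\Pi_1$. The edge set $P_1+\Sigma_1=P_2+\Sigma_2$ avoids both $\Pi_2$ and $\Pi_1$. It has odd degree exactly at $u$ and $v$, so it contains a path between them. This is a contradiction.

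If $\Pi$ has $\ell$ edges, it therefore lies in a box with sides of length at most $\ell$. Suppose that $\ell<n-1$. Then the box misses a face of the grid in each coordinate direction. Since $d\ge2$, these faces form a connected set. Any vertex outside the box is outside it in some coordinate, and can reach one of these faces by moving in another coordinate. So the complement of the box is connected, and $u$ or $v$ lies in the box. Thus $\Pi$ lies within distance $\ell$ of $u$ or of $v$. This is trivially true when $\ell\ge n-1$ as well.

The adjacency of edges has bounded degree. So there are at most $C^\ell$ minimal cuts with $\ell$ edges, where $C$ depends only on $d$. If half of the edges of such a cut have a bad endpoint, then at least $\ell/(4d)$ of its at most $2\ell$ endpoints are bad. For $\beta\le1$, this has probability at most $4^\ell\beta^{\ell/(4d)}$. Summing over $\ell\ge1$ proves the lemma when $4C\beta^{1/(4d)}\le1/2$. In the remaining case it is trivial with $C_d=8C$.
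\end{proof}

\end{document}
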